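\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gap}{\operatorname{gap}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\title[Verbally parabolic groups and positive theory]{Verbally parabolic groups can have non-trivial positive theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a three-generator group $\Gamma$ in which every proper word has infinite width, and which satisfies a positive $\forall\exists$-sentence that is false in non-abelian free groups. Thus verbal parabolicity does not imply triviality of the positive theory, even for finitely generated groups. This answers a question of Casals-Ruiz, Garreta and de la Nuez Gonz\'alez. It follows that every countable group embeds in a finitely generated group with the same two properties.
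\end{abstract}

\maketitle

\section{Introduction}

We prove that a finitely generated group can be {\em verbally parabolic} and still satisfy a positive first-order sentence that fails in a free group. So the widths of the verbal subgroups of a group do not tell whether its positive theory is trivial.

Let $w=w(x_1,\ldots,x_n)$ be an element of a free group. The values of $w$ in a group $H$ generate the verbal subgroup $w(H)$. For $h\in w(H)$ we write $l_w(h)$ for the smallest number of factors needed to express $h$ as a product of values of $w^{\pm1}$. The supremum of $l_w$ is the {\em width} of $w$ in $H$. Let $e(w)\ge 0$ be the greatest common divisor of the exponent sums of the variables in $w$. If $w=1$ or $e(w)=1$, the width is at most one in every group. All other words are called {\em proper}, and $H$ is {\em verbally parabolic} if each of them has infinite width in $H$. A general reference is Segal's book \cite{Seg}.

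A first-order sentence is {\em positive} if it is built from equations using only $\wedge$, $\vee$, $\forall$ and $\exists$. Such sentences pass to quotients. Merzlyakov \cite{Mer} showed that all non-abelian free groups satisfy the same positive sentences, which therefore hold in every group. A group that satisfies no other positive sentence is said to have {\em trivial positive theory}.

The two properties have been established for the same classes of groups, one class after another. Rhemtulla \cite{Rhe} proved verbal parabolicity for non-trivial free products other than the infinite dihedral group. Myasnikov and Nikolaev \cite{MN} proved it for non-elementary hyperbolic groups, and Bestvina, Bromberg and Fujiwara \cite{BBF} for acylindrically hyperbolic groups. A bound on the width of a word is expressed by a positive sentence, so by Rhemtulla's theorem a group with trivial positive theory is verbally parabolic. Triviality of the positive theory was proved by Casals-Ruiz, Garreta and de la Nuez Gonz\'alez \cite{CGN} for many groups acting on trees, and by Andr\'e and Fruchter \cite{AF} for acylindrically hyperbolic groups. It also holds for certain finitely generated simple groups \cite{CGKN}, and for the Tarski monsters of Coulon, Fournier-Facio and Ho \cite{CFH}.

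The authors of \cite{CGN} observed that in all known groups with non-trivial positive theory some proper word has finite width. They asked whether the groups with trivial positive theory are exactly the verbally parabolic ones \cite[Question~9.15]{CGN}. The question is recorded as open in \cite{CFH}.

Our main result (Theorem~\ref{main}) gives a negative answer. We construct a verbally parabolic group on three generators in which, for all $x$ and $y$, the equation
\begin{equation}\label{eq:theta}
[a,b^{t_1}]\,[a,(b^{-1}y)^{t_2}]\,[a^{-1}x,b^{t_3}]\,[a^{-1}x,(b^{-1}y)^{t_4}]=1
\end{equation}
has a solution $a,b,t_1,\ldots,t_4$. In a free group with basis $x,y$ it has none.

The introduction of \cite{CGN} also asks whether triviality of the positive theory follows from SQ-universality, or from having infinite-dimensional second bounded cohomology. We claim no novelty for either of these conditions taken alone. Corollary~\ref{co:sq} shows that both of them together with verbal parabolicity still do not suffice.

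For words with $e(w)=0$ the phenomenon is familiar. The group of orientation-preserving homeomorphisms of the circle is uniformly perfect, while its universal cover has infinite commutator width, because the Euler class is bounded (see \cite{EHN,Cal}). A single real-valued invariant of this kind gives no lower bound for a word such as $x^2$. We use a central extension by a free abelian group of infinite rank, given by a cocycle whose values have at most three non-zero coordinates. This bound survives reduction modulo any integer.

Several ingredients come from earlier work. Counting gaps modulo $e(w)$ is Rhemtulla's method \cite{Rhe}. The use of tripods to show that only boundedly many gap counts fail to add up appears in \cite{MN}, and the particular counts that we need on a free group are Rolli's quasimorphisms \cite{Rol}. The group $K$ of Section~\ref{se:pre} is a combinatorial version of a kaleidoscopic group of Duchesne, Monod and Wesolek \cite{DMW}, who also constructed cocycles on such groups from local data at the median of three points. Finite generation is obtained by the wreath product device of B.~H.~Neumann, H.~Neumann and P.~Hall \cite{NN,Hall}, together with the standard trick of displacing a support to produce a commutator (see, for example, \cite{BIP}). The proof of Theorem~\ref{main} below is self-contained.

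Two questions remain. Our construction uses infinitely many inequivalent gaps, and gives no finite presentation.

\begin{problem}
Does every finitely presented verbally parabolic group have trivial positive theory?
\end{problem}

It also relies on a central extension, so it does not produce simple groups.

\begin{problem}
Does every finitely generated simple verbally parabolic group have trivial positive theory?
\end{problem}

\section{Preliminaries}\label{se:pre}

\subsection{Words and positive sentences}
We write $[x,y]=x^{-1}y^{-1}xy$ and $x^t=t^{-1}xt$. The commutator subgroup of $H$ is $H'$, and the length of a reduced word $w$ is $|w|$. Permutations act on the left. A permutation is {\em supported in} a set $B$ if it fixes every point outside $B$.

Let $\Theta$ be the positive sentence
\[
\forall x,y\ \ \exists a,b,t_1,t_2,t_3,t_4\ \ \text{such that \eqref{eq:theta} holds.}
\]
In a nilpotent group of class two the commutator map is bilinear, and it does not change when one argument is conjugated. There the left side of \eqref{eq:theta} equals $[x,y]$, whatever $a,b,t_i$ are. Hence $\Theta$ is false in the Heisenberg group, and so in every non-abelian free group. A group that satisfies $\Theta$ therefore has non-trivial positive theory.

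\begin{theorem}\label{main}
There is a three-generator verbally parabolic group $\Gamma$ that satisfies $\Theta$.
\end{theorem}

Recall that a group is {\em SQ-universal} if every countable group embeds in one of its quotients.

\begin{cor}\label{co:sq}
Every countable group embeds in a five-generator verbally parabolic group that satisfies $\Theta$ and has infinite-dimensional second bounded cohomology with real coefficients. There are $2^{\aleph_0}$ pairwise non-isomorphic five-generator groups with these properties, and one of them is SQ-universal.
\end{cor}

\subsection{A densely branching tree}
By a {\em labelled tree} we mean a finite simplicial tree in which, at each vertex $v$, the edges incident to $v$ carry distinct integer labels. An edge thus has one label at each end. For a vertex $x\ne v$, let $\lambda_v(x)$ be the label at $v$ of the first edge of the path from $v$ to $x$. For $x,y\neq v$ put
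\[
\gap_v(x,y)=\lambda_v(y)-\lambda_v(x).
\]
This number is non-zero exactly when $v$ lies strictly between $x$ and $y$.

A labelled tree can be enlarged in two ways. One can attach a new leaf to a vertex $v$, using a label not yet used at $v$ and the label $0$ at the leaf. One can also subdivide an edge, keeping the labels at its old ends and choosing two distinct labels at the new vertex. Neither operation changes $\lambda_v(x)$ for old vertices $v,x$. Start with one vertex and apply these operations to meet, one at a time, each of the countably many requirements below. We obtain labelled trees $T_0,T_1,\ldots$ whose vertex sets increase to a countable set $X$ such that:
\begin{itemize}
\item[(X1)] for each $v\in X$ the map $\lambda_v:X\setminus\{v\}\to\Z$ is onto;
\item[(X2)] for all distinct $x,y\in X$ and each $n\ne0$ there is $v\in X\setminus\{x,y\}$ with $\gap_v(x,y)=n$.
\end{itemize}
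Betweenness and the median $m(x,y,z)$ of three points are computed in any $T_i$ that contains the points in question. They do not depend on $i$.

The fibres of $\lambda_v$ are the {\em branches at $v$}. The complement in $X$ of a branch at $v$ is a {\em cone with apex $v$}. For $u\neq v$, let $B(v,u)$ be the branch at $v$ that contains $u$, and let $C(v,u)=X\setminus B(v,u)$. The path from $u$ to any point of $C(v,u)$ contains $v$, so
\begin{equation}\label{eq:cone}
C(v,u)\subseteq B(u,v).
\end{equation}
We will use the following consequences of \eqref{eq:cone} without further mention.
\begin{itemize}
\item A cone with apex $v$ that misses $u$ equals $C(v,u)$, and so lies in one branch at $u$. A branch that misses $u$ also lies in one branch at $u$.
\item A set $B$ cannot be a branch at two different points $u$ and $v$. Otherwise $B\subseteq C(v,u)\subseteq B(u,v)$, so that $B=B(u,v)$ would contain $v$.
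\item Every branch contains a cone. By (X1), every cone contains infinitely many disjoint branches. Hence every cone contains a cone that misses a given finite set.
\end{itemize}

\subsection{Automorphisms}
Let $K$ be the group of permutations of $X$ that preserve all gaps. Equivalently, $k\in K$ if for each $v$ the difference $\lambda_{kv}(kx)-\lambda_v(x)$ does not depend on $x\ne v$. Elements of $K$ preserve medians, and $kB(v,u)=B(kv,ku)$.

\begin{lemma}\label{le:pairs}
The group $K$ is transitive on ordered pairs of distinct points of~$X$.
\end{lemma}

This is a back-and-forth argument of a standard kind (compare \cite{DMW}). It is written out in the Appendix (Section~\ref{se:app}).

\begin{lemma}\label{le:cut}
Let $B$ be a branch, and let $k\in K$ satisfy $kB=B$. Then the permutation $k_B$ that equals $k$ on $B$ and is the identity outside $B$ belongs to $K$.
\end{lemma}

\begin{proof}
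Let $B$ be a branch at $v$. Then $kv=v$. If $u\notin B$, then $B$ lies in one branch at $u$, so $k_B$ fixes $u$ and preserves $\lambda_u$. If $u\in B$, then $X\setminus B$ lies in $B(u,v)$ and in $B(ku,v)$. In computing gaps at $u$ and at $ku$ we may therefore replace each point outside $B$ by $v$. On $B\cup\{v\}$ the map $k_B$ coincides with $k$, so these gaps are preserved.
\end{proof}

Fix a countable subgroup $S\le K$ that is transitive on ordered pairs of distinct points and contains $k_B$ whenever $k\in S$ and $kB=B$. To obtain it, start with a countable subgroup given by Lemma~\ref{le:pairs}, adjoin all the elements $k_B$, repeat, and take the union. For a branch $B$, let $S_B$ be the subgroup of elements of $S$ supported in $B$.

\section{Elements supported in a branch}

In this section we find a finitely generated subgroup $G$ of $K$ in which every element is a product of two elements supported in branches. We first show that locally an element of $S$ is such an element.

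\begin{lemma}\label{le:local}
Let $s\in S$, let $C$ be a cone, and let $B$ be a branch that contains $C\cup sC$. Then $s$ agrees on $C$ with an element of $S_B'$.
\end{lemma}

\begin{proof}
Let $B$ be a branch at $p$, and let $v$ be the apex of $C$. Then $C=C(v,p)$ and $sC=C(sv,p)$.

We first find an element of $S_B$ that agrees with $s$ on $C$. Take $k\in S$ with $kp=p$ and $kv=sv$. Then $kB=B$ and $kC=sC$. The element $r=k^{-1}s$ leaves the branch $D=X\setminus C$ invariant, and $r\,r_D^{-1}$ equals $r$ on $C$ and the identity on $D$. So $k_B\,r\,r_D^{-1}$ lies in $S_B$ and agrees with $s$ on $C$.

Now let $m=m(p,v,sv)$. Since $v$ and $sv$ lie in the same branch at $p$, we have $m\ne p$. By (X2) there is a point $p_1$ strictly between $p$ and $m$. Put $B_1=B(p_1,m)$. Then $C=C(v,p_1)$ and $sC=C(sv,p_1)$, so
\[
C\cup sC\subseteq B_1\subseteq C(p_1,p)\subseteq B.
\]
By the previous paragraph, applied to $B_1$, some $h\in S_{B_1}$ agrees with $s$ on $C$.

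Choose $p_2$ in a branch at $p_1$ that contains neither $p$ nor $m$. Take $q\in S$ with $qp=p$ and $qp_1=p_2$. Then $qB=B$, and the element $t=q_B$ of $S_B$ satisfies
\[
tB_1\subseteq C(p_2,p)=C(p_2,p_1)\subseteq B(p_1,p_2).
\]
Thus $tB_1$ is disjoint from $B_1$. The element $h\cdot th^{-1}t^{-1}$ of $S_B'$ agrees with $h$ on $B_1$, and hence with $s$ on $C$.
\end{proof}

The following notation is fixed from now on. Choose $o\in X$, and let $U_n=\lambda_o^{-1}(n)$, $n\in\Z$, be the branches at $o$. Choose $o'\in U_0$. Let $s_1,s_2,\ldots$ be a list of all elements of $S_{U_0}$. We define three permutations.
\begin{itemize}
\item $\rho\in S$ fixes $o$ and sends $o'$ into $U_1$. Thus $\rho U_n=U_{n+1}$ for all $n$.
\item $\tau\in S$ interchanges $o$ and $o'$. Thus $\tau U_0=B(o',o)$.
\item $\sigma$ acts on $U_{2^i}$ as $\rho^{2^i}s_i\rho^{-2^i}$ for each $i\ge1$, and fixes all other points.
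\end{itemize}
On any finite set $\sigma$ agrees with a finite product of elements of $K$, so $\sigma\in K$. Put
\[
G=\langle\rho,\sigma,\tau\rangle\le K.
\]

\begin{lemma}\label{le:contains}
Let $B$ be a branch. Then $B\subseteq gU_0$ for some $g\in G\cap S$, and $S_B'\le G$. Moreover, $G$ is transitive on $X$.
\end{lemma}

\begin{proof}
The element $\sigma_i=\rho^{-2^i}\sigma\rho^{2^i}$ leaves each $U_n$ invariant, acts on $U_0$ as $s_i$, and is supported in the union of the branches $U_{2^k-2^i}$, $k\ge1$. If $i\ne j$, the equality $2^k-2^i=2^l-2^j$ forces $k=i$ and $l=j$. So on each $U_n$ with $n\neq 0$ at least one of $\sigma_i,\sigma_j$ is trivial, and $[\sigma_i,\sigma_j]=[s_i,s_j]$. Hence $S_{U_0}'\le G$.

If $o\notin B$, then $B$ lies in some $U_n=\rho^nU_0$. Suppose that $B=B(v,o)$ with $v\ne o$. After applying a power of $\rho$ we may assume that $v\in U_0$. Take $s\in S$ with $so=o$ and $sv=o'$. The cones $C(v,o)$ and $sC(v,o)=C(o',o)$ lie in $U_0$. By Lemma~\ref{le:local}, some $h\in S_{U_0}'$ agrees with $s$ on $C(v,o)$. Then $hv=o'=\tau o$ and $hB=B(o',o)=\tau U_0$. This proves the first assertion, and also transitivity.

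Finally, if $B\subseteq gU_0$ with $g\in G\cap S$, then $S_B'\le gS_{U_0}'g^{-1}\le G$.
\end{proof}

\begin{prop}\label{pr:frag}
The group $G$ has the following properties.
\begin{enumerate}
\item Every element of $G$ is a product of two elements of $G$, each supported in a branch.
\item For any branches $B_1,B_2$ there is $t\in G$ with $B_1\cap t^{-1}B_2=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\widehat S$ be the set of all $k\in K$ such that every cone contains a cone on which $k$ agrees with an element of $S$. Since $K$ maps cones to cones, $\widehat S$ is closed under products and inverses. It contains $S$. It also contains $\sigma$, because every cone contains a cone that misses $o$, and the latter lies in a single $U_n$. Hence $G\le\widehat S$.

Let $g\in G$. Choose a cone $C$ that misses $o$ and $g^{-1}o$, and shrink it so that $g$ agrees on $C$ with some $s\in S$. Then $C\subseteq U_i$ and $gC\subseteq U_j$ for some $i,j$. Take $p\in U_n$ with $n\neq i,j$, and put $B=B(p,o)$. By \eqref{eq:cone}, $B$ contains $X\setminus U_n$, and so it contains $C\cup sC$. By Lemmas~\ref{le:local} and~\ref{le:contains}, there is $h\in S_B'\le G$ that agrees with $g$ on $C$. In the product $g=h\cdot h^{-1}g$, the first factor is supported in $B$ and the second in the branch $X\setminus C$.

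(2) By Lemma~\ref{le:contains}, $B_i\subseteq g_iU_0$ with $g_i\in G$. Take $t^{-1}=g_1\rho g_2^{-1}$. Then $t^{-1}B_2\subseteq g_1U_1$.
\end{proof}

\section{Gaps at medians}

Let $E$ be the free abelian group with basis $e_1,e_2,\ldots$, and let $\|\cdot\|$ be the $\ell^1$-norm on $E$. Define an odd function $\varepsilon:\Z\to E$ by
\[
\varepsilon(0)=0,\qquad \varepsilon(n)=e_n,\qquad\varepsilon(-n)=-e_n\quad(n\ge1).
\]
For $d\ge0$ and $z\in E$, let $\gamma_d(z)$ be the number of coordinates of $z$ that do not lie in $d\Z$.

For $v,x,y\in X$ put $\kappa_v(x,y)=\varepsilon(\gap_v(x,y))$ if $v\notin\{x,y\}$, and $\kappa_v(x,y)=0$ otherwise. Then $\kappa_v(y,x)=-\kappa_v(x,y)$. By (X2), one cannot sum $\kappa_v(x,y)$ over $v$, since infinitely many terms are non-zero when $x\neq y$. Around a triangle, however, all but one of the terms cancel. Put
\[
c_v(x,y,z)=\kappa_v(x,y)+\kappa_v(y,z)+\kappa_v(z,x).
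\]

\begin{lemma}\label{le:cocycle}
We have $c_v(x,y,z)=0$ unless $v=m(x,y,z)$. The function $c=\sum_vc_v:X^3\to E$ is $K$-invariant, vanishes when two of its arguments coincide, and satisfies $\|c(x,y,z)\|\le3$ and
\begin{equation}\label{eq:cocycle}
c(x,y,z)+c(x,z,u)=c(y,z,u)+c(x,y,u).
\end{equation}
\end{lemma}

\begin{proof}
Let $v\neq m(x,y,z)$. If $v\notin\{x,y,z\}$, then two of the three points, say $x$ and $y$, lie in the same branch at $v$. In that case $\kappa_v(x,y)=0$ and $\kappa_v(y,z)=-\kappa_v(z,x)$. If $v$ is one of the points, say $v=x$, then $v$ is not between $y$ and $z$, and all three terms vanish.

So the sum defining $c$ has at most one non-zero term, which gives the bound. By antisymmetry of $\kappa_v$, each $c_v$ satisfies \eqref{eq:cocycle} and vanishes when two arguments coincide. Invariance holds because $K$ preserves gaps.
\end{proof}

By Lemma~\ref{le:cocycle}, the rule
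\begin{equation}\label{eq:product}
(z,g)(z',h)=\bigl(z+z'-c(o,go,gho),\ gh\bigr)
\end{equation}
makes $\widetilde K=E\times K$ a group, with identity $(0,1)$ and inverses $(z,g)^{-1}=(-z,g^{-1})$. It is a central extension of $K$ by $E$. For $g\in\widetilde K$ we denote its two coordinates by $\varphi(g)\in E$ and $\overline g\in K$. Then
\begin{equation}\label{eq:defect}
\|\varphi(gh)-\varphi(g)-\varphi(h)\|\le3,\qquad\varphi(g^{-1})=-\varphi(g).
\end{equation}
The group of Theorem~\ref{main} is
\[
\Gamma=\bigl\langle(0,\rho),\ (0,\sigma),\ (0,\tau)\bigr\rangle\le\widetilde K.
\]
The map $g\mapsto\overline g$ sends $\Gamma$ onto $G$.

\begin{lemma}\label{le:commute}
If $g,h\in\Gamma$ and $\overline g,\overline h$ commute, then $g,h$ commute.
\end{lemma}

\begin{proof}
The commutator $[g,h]=(z,1)$ is central, so $[g^n,h]=(nz,1)$ for all $n$. By \eqref{eq:defect}, the value of $\varphi$ on any commutator has norm at most $9$. Hence $z=0$.
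\end{proof}

Next we compute $\varphi$ on a two-generator subgroup of $\Gamma$. Put
\[
\alpha=(0,\rho),\qquad\beta=(0,\tau)\,\alpha\,(0,\tau)^{-1}.
\]
Since $\rho o=o$, formula \eqref{eq:product} gives
\begin{equation}\label{eq:alpha}
\varphi(\alpha^ng)=\varphi(g\alpha^n)=\varphi(g)\qquad(g\in\Gamma,\ n\in\Z).
\end{equation}

\begin{lemma}\label{le:count}
Let $k\ge0$, and let $g=\beta^{m_0}\alpha^{n_1}\beta^{m_1}\cdots\alpha^{n_k}\beta^{m_k}$, where all the exponents are non-zero. Then
\[
\varphi(g)=\sum_{i=0}^k\varepsilon(m_i)+\sum_{i=1}^k\varepsilon(n_i).
\]
\end{lemma}

\begin{proof}
The element $r=\overline\beta=\tau\rho\tau^{-1}$ fixes $o'$ and increases $\lambda_{o'}$ by one. By \eqref{eq:cone}, for $m\neq0$ we have
\begin{equation}\label{eq:pingpong}
r^m(X\setminus U_0)\subseteq r^mB(o',o)\subseteq C(o',o)\subseteq U_0.
\end{equation}
We prove by induction on $k$ that the formula holds and that $\overline go\in U_0$.

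Let $k=0$. For all integers $m,m'$,
\[
c(o,r^mo,r^{m+m'}o)=\varepsilon(m)+\varepsilon(m')-\varepsilon(m+m').
\]
Indeed, if $m$, $m'$ and $m+m'$ are non-zero, the three points have median $o'$, and otherwise both sides vanish. By \eqref{eq:product}, the map $m\mapsto\varphi(\beta^m)-\varepsilon(m)$ is therefore a homomorphism $\Z\to E$. It is bounded by \eqref{eq:defect} and \eqref{eq:alpha}, so it is zero. Also $r^{m_0}o\in U_0$ by \eqref{eq:pingpong}.

Let $k\ge1$, and write $g=\beta^{m_0}\alpha^{n_1}h$. Put $x=r^{-m_0}o$ and $y=\rho^{n_1}\overline ho$. Then $x\in U_0$ by \eqref{eq:pingpong}, and $y\in U_{n_1}$ by the induction hypothesis. Hence $\overline go=r^{m_0}y\in U_0$. The median of $x,o,y$ is $o$, so
\[
c(o,r^{m_0}o,\overline go)=c(x,o,y)=\kappa_o(y,x)=-\varepsilon(n_1).
\]
Now \eqref{eq:product} and \eqref{eq:alpha} give $\varphi(g)=\varepsilon(m_0)+\varphi(h)+\varepsilon(n_1)$, as required.
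\end{proof}

\begin{prop}\label{pr:bound}
Let $w$ be a word and let $d=e(w)$. Then
\[
\gamma_d(\varphi(g))\le3\,|w|\,l_w(g)\qquad\text{for all }g\in w(\Gamma).
\]
\end{prop}

\begin{proof}
Let $l=l_w(g)$. Then $g=W(g_1,\ldots,g_s)$ with $g_i\in\Gamma$, where $W$ is a product of $l$ copies of $w^{\pm1}$ in disjoint sets of variables. The word $W$ has length $l|w|$, and the exponent sum $a_i$ of its $i$-th variable lies in $d\Z$. By \eqref{eq:defect},
\[
\Bigl\|\varphi(g)-\sum_ia_i\varphi(g_i)\Bigr\|\le3\,l\,|w|.
\]
So $\varphi(g)$ differs from an element of $dE$ in at most $3l|w|$ coordinates.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We check the two properties of $\Gamma$ in turn.

\medskip
{\bf The sentence $\Theta$.} Let $x,y\in\Gamma$. By Proposition~\ref{pr:frag}(1), we can write $x=x_1x_2$ and $y=y_1y_2$ in $\Gamma$ so that each of $\overline x_1,\overline x_2,\overline y_1,\overline y_2$ is supported in a branch. (Lift the first factor arbitrarily; the second is then determined.) By Proposition~\ref{pr:frag}(2), for all $i,j\in\{1,2\}$ there is $t_{ij}\in\Gamma$ such that the images of $x_i$ and $y_j^{t_{ij}}$ in $G$ have disjoint supports. These images commute, so
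\[
[x_i,y_j^{t_{ij}}]=1
\]
by Lemma~\ref{le:commute}. Take $a=x_1$, $b=y_1$ and $(t_1,t_2,t_3,t_4)=(t_{11},t_{12},t_{21},t_{22})$. Each of the four factors in \eqref{eq:theta} is then trivial.

\medskip
{\bf Infinite width.} Let $w$ be a proper word and let $d=e(w)$, so that $d\neq1$. A free group of rank two contains free groups of all finite ranks, so $w$ has a non-trivial value in it. Write such a value as a reduced word in two letters $\alpha,\beta$. After conjugating by a large power of $\beta$, we obtain a value $u$ of $w$ whose reduced form begins and ends with a non-zero power of $\beta$. Let $L$ exceed the absolute values of all exponents in this reduced form. From now on we regard $u$ as an element of $\Gamma$.

For $k\ge1$ put $N_k=(L+1)+\cdots+(L+k)$ and
\[
h_k=u\,\alpha^{L+1}\,u\,\alpha^{L+2}\cdots u\,\alpha^{L+k}\,u\,\alpha^{-N_k}.
\]
This is the product of $u$ and its conjugates $\alpha^{N_i}u\alpha^{-N_i}$, $1\le i\le k$, so $h_k\in w(\Gamma)$. By \eqref{eq:alpha} and Lemma~\ref{le:count},
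\[
\varphi(h_k)=(k+1)\varphi(u)+e_{L+1}+\cdots+e_{L+k},
\]
and $\varphi(u)$ involves only $e_1,\ldots,e_{L}$. Thus $\varphi(h_k)$ has at least $k$ coordinates equal to $1$, and $\gamma_d(\varphi(h_k))\ge k$. Proposition~\ref{pr:bound} gives
\[
l_w(h_k)\ge\frac{k}{3|w|}.
\]
Hence $w$ has infinite width in $\Gamma$, and Theorem~\ref{main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{co:sq}]
For a two-generator group $Q$, let
\[
\Gamma_Q=\Bigl(\bigoplus_XQ\Bigr)\rtimes\Gamma,
\]
where $\Gamma$ permutes the summands through its action on $X$. This action is transitive by Lemma~\ref{le:contains}, so $\Gamma_Q$ has five generators. Since $l_w$ does not increase under homomorphisms and $w(\Gamma_Q)$ maps onto $w(\Gamma)$, the group $\Gamma_Q$ is verbally parabolic.

Let $f\in\bigoplus_XQ$ and $g\in\Gamma$. Say that $fg$ is supported in a branch $B$ if both $f$ and $\overline g$ are. By Lemma~\ref{le:commute}, elements supported in disjoint branches commute. Given $fg$, write $g=g_1g_2$ with $\overline g_i$ supported in a branch $B_i$. The cone $X\setminus B_1$ contains a cone $C$ that misses the finite support of $f$. Then $fg_1$ is supported in the branch $X\setminus C$. So every element of $\Gamma_Q$ is a product of two elements supported in branches, and $\Theta$ follows from Proposition~\ref{pr:frag}(2) as above.

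By \eqref{eq:defect}, the $k$-th coordinate of $\varphi$ is a quasimorphism of $\Gamma$. Let $\psi_k$ be its homogenization. By \eqref{eq:alpha} and Lemma~\ref{le:count}, $\varphi((\beta\alpha^j)^n)=ne_1+(n-1)e_j$ for $j,n\ge1$. So $\psi_k(\beta\alpha^j)=\delta_{jk}$ for $j,k\ge2$. Hence $\psi_2,\psi_3,\ldots$ are linearly independent, and so are their pull-backs to $\Gamma_Q$. The space of homogeneous quasimorphisms modulo homomorphisms embeds in the second bounded cohomology \cite[Chapter~2]{Cal}. Since $\operatorname{Hom}(\Gamma_Q,\mathbb R)$ is finite-dimensional, $H^2_b(\Gamma_Q;\mathbb R)$ is infinite-dimensional.

Every countable group embeds in a two-generator group $Q$ \cite{HNN}, and hence in $\Gamma_Q$. Each $\Gamma_Q$ is a quotient of $\Gamma_{F}$, where $F$ is free of rank two, so $\Gamma_F$ is SQ-universal. Finally, there are $2^{\aleph_0}$ isomorphism types of two-generator groups, and a countable group contains only countably many of them. So the groups $\Gamma_Q$ fall into $2^{\aleph_0}$ isomorphism types.
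\end{proof}

\section{Appendix}\label{se:app}

It remains to supply the deferred proof.

\medskip
\noindent\textbf{Lemma~\ref{le:pairs}.} \textit{The group $K$ is transitive on ordered pairs of distinct points of~$X$.}

\begin{proof}
Call a finite non-empty subset of $X$ {\em closed} if it contains the median of any three of its points. A {\em partial isomorphism} is a gap-preserving bijection $f:A\to A'$ between closed sets. Both $f$ and $f^{-1}$ preserve betweenness, and hence medians. Any bijection between two-element sets is a partial isomorphism.

We show that a partial isomorphism $f:A\to A'$ extends to one whose domain contains a given point $x\notin A$. This suffices: as $X$ is countable, applying it alternately to $f$ and to $f^{-1}$ extends $f$ to an element of $K$.

\medskip
{\bf Case 1.} Suppose that $x$ lies between two points of $A$. Choose $a,b\in A$ so that $x$ lies strictly between them and no point of $A$ does. For $y\in A$, the median $\pi(y)=m(a,b,y)$ belongs to $A$, and so equals $a$ or $b$. We have the following description of the position of $x$.
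\begin{itemize}
\item Each $y\in A$ lies in the same branch at $x$ as $\pi(y)$.
\item For $v\in A\setminus\{a\}$, the point $x$ lies in $B(v,a)$. It also lies in $B(a,b)$.
\item For $y,z\in A$, the median $m(x,y,z)$ equals $x$ if $\pi(y)\ne\pi(z)$, and equals $m(\pi(y),y,z)$ otherwise.
\end{itemize}
So $A\cup\{x\}$ is closed, and its gaps are determined by the gaps of $A$ and the number $\gap_x(a,b)$. By (X2), there is $x'$ with $\gap_{x'}(fa,fb)=\gap_x(a,b)$. No point of $A'$ lies strictly between $fa$ and $fb$. Hence $x'\notin A'$, and the same description applies to $x'$, $fa$ and $fb$. Setting $fx=x'$ gives a partial isomorphism.

\medskip
{\bf Case 2.} Suppose that $x$ does not lie between two points of $A$. In a tree $T_i$ that contains $A\cup\{x\}$, let $p$ be the vertex nearest to $x$ in the subtree spanned by $A$. By Case~1 we may assume that $p\in A$. The branch $B(p,x)$ then misses $A$.

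There is an integer $n$ such that $\lambda_{fp}(fy)=\lambda_p(y)+n$ for all $y\in A\setminus\{p\}$. By (X1), there is $x'$ with $\lambda_{fp}(x')=\lambda_p(x)+n$. The branch $B(fp,x')$ misses $A'$, and in particular $x'\notin A'$. By \eqref{eq:cone}, the whole of $A$ lies in one branch at $x$, and $x\in B(v,p)$ for each $v\in A\setminus\{p\}$. Also $m(x,y,z)=m(p,y,z)$ for $y,z\in A$. The same statements hold for $A'$, $x'$ and $fp$. So $A\cup\{x\}$ and $A'\cup\{x'\}$ are closed, and setting $fx=x'$ again gives a partial isomorphism.
\end{proof}

\end{document}
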